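\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Nzero}{\mathbb N_0}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\tp}{^{\mathsf T}}

\title{On Constant Generalized Variance:\\
An Elementary Proof of Regularity and Gaussian Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

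\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Cao and Huang that a
natural exponential family with log-affine generalized variance is regular,
and is Gaussian if its generalized variance is constant.  Nothing is assumed
about the natural parameter domain.  The original proof relies on Morrey's
analyticity theorem and on the Cheng--Yau form of the
J\"orgens--Calabi--Pogorelov theorem; ours uses neither.  Regularity comes
from an ordinary differential inequality for a truncated exponential moment.
In the constant case, the Cauchy--Schwarz inequality bounds the skewness of
every member of the family by $d(d-1)(d+2)$, and a maximum principle then
makes it zero.  The same estimates also yield the regression
characterization of the normal law and the boundary structure of the
non-Gaussian families.
\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification.} Primary 62E10,
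60E05; Secondary 62H05, 35J96.

\noindent\textit{Keywords.} Constant regression; generalized variance;
maximum principle; Monge--Amp\`ere equation; multivariate skewness; natural
exponential family.

\section{Introduction}
\label{sec:intro}

Tilting a normal law exponentially changes its mean and leaves its covariance
matrix alone.  This paper concerns a strong converse: a law is normal as soon
as tilting preserves one number, the determinant of the covariance matrix.
That determinant is called the generalized variance.

Throughout, $\mu$ is a positive Radon measure on $\R^d$ with \emph{full affine
support}, meaning that no affine hyperplane carries it.  Put
\[
 Z(\theta)=\int\ee^{\langle\theta,x\rangle}\mu(\dd x),\qquad
 D=\{Z<\infty\},\qquad \Theta=\inter D,
\]
and suppose that $\Theta\ne\emptyset$.  Each $\theta\in D$ gives a probability
measure
$P_\theta(\dd x)=Z(\theta)^{-1}\ee^{\langle\theta,x\rangle}\mu(\dd x)$, and
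those with $\theta\in\Theta$ form the natural exponential family of $\mu$.  On
$\Theta$ the function $K=\log Z$ is smooth, and its derivatives at $\theta$
are the cumulants of $P_\theta$.  In particular, $H=\nabla^2K$ is the
covariance matrix and is positive definite.  We denote the mean domain
$\nabla K(\Theta)$ by $M$ and the closed convex hull of $\supp\mu$ by $Q$.
The equation of interest is
\begin{equation}\label{eq:E}
 \det H(\theta)=C\ee^{\langle b,\theta\rangle}\quad(\theta\in\Theta),
 \qquad C>0,\quad b\in\R^d.
\end{equation}
A measure satisfying \eqref{eq:E} is a \emph{solution}.  It is
\emph{Gaussian} if it is proportional to a nondegenerate normal law.

For $b=0$ and $D=\R^d$, Kokonendji and Seshadri \cite{KS96} showed that every
solution is Gaussian.  In that case $K$ is an entire convex function with
constant Hessian determinant, hence quadratic by the theorem of J\"orgens,
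Calabi and Pogorelov \cite{Jor54,Cal58,Pog72}.  Kokonendji and Masmoudi
\cite[p.~376]{KM06} raised the problem of a proper domain, and Cao and Huang
\cite{CH26} recently solved it.

\medskip\noindent\textbf{\textit{Regularity and the Constant Case.}}
Our purpose is an elementary proof of their result, which consists of the
next two statements \cite[Theorems~1.1 and~1.2]{CH26}.

\begin{theorem}[Regularity]\label{thm:reg}
Every solution of \eqref{eq:E} has $D=\Theta$.  Both $K(\theta)$ and
$|\nabla K(\theta)|$ tend to infinity when $\theta$ approaches a point of
$\partial\Theta$, and $M=\inter Q$.  Thus the family is regular and steep.
\end{theorem}

\begin{theorem}[Constant Generalized Variance]\label{thm:const}
Every solution of \eqref{eq:E} with $b=0$ is Gaussian, and so has
$\Theta=\R^d$.
\end{theorem}

The Jeffreys prior has density proportional to $(\det H)^{1/2}$, so
Theorem~\ref{thm:const} also says that only Gaussian families have a uniform
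one.  The regression form \cite[Corollary~1.4]{CH26} needs only a few more
lines.

\begin{corollary}[Regression Characterization]\label{cor:regression}
Let $X_1,\dots,X_n$, $n\ge d+1$, be a sample from an arbitrary law $P$ on
$\R^d$, with sample mean $\bar X$, and let
$W=\sum_j(X_j-\bar X)(X_j-\bar X)\tp$.  Then $P$ is nondegenerate normal
exactly when $\E[\det W\mid\bar X]$ is almost surely a constant in
$(0,\infty)$.
\end{corollary}

In \cite{CH26}, a tail recursion first gives moments of all orders.  The
logarithm of a characteristic function is then shown to solve a nonlinear
elliptic system, and Morrey's analyticity theorem \cite{Mor58} gives
exponential moments and hence regularity.  Finally, $K$ is quadratic by the
theorem of Cheng and Yau \cite{CY86} on solutions with closed graph.

We replace these steps by two direct uses of the positivity of $\mu$.  First,
the identity of Kokonendji and Seshadri, tested against a truncated
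exponential, gives an inequality $\varphi''\le a\varphi^n$ with $a$
independent of the truncation.  Exponential moments follow at once.  Second,
when $b=0$, the inequality $(\tr R)^2\le d|R|^2$ for one random matrix $R$
bounds the third derivatives of $K$ in the metric $H$.  This a priori bound is
the hard part of the Cheng--Yau theorem, and for cumulant functions it takes a
few lines.  What remains is a pointwise inequality of Calabi \cite{Cal58},
which we derive in full, and the second-derivative test at a maximum.

\medskip\noindent\textbf{\textit{Boundary Structure.}}
The same estimates give the description of the other solutions in
\cite[Theorem~1.5]{CH26}.  By a \emph{face} we mean a set $F=Q\cap\{h=0\}$,
where $h$ is affine, nonconstant and nonnegative on $Q$.  It is
\emph{charged} if $\mu(F)>0$.  For a charged face, place the origin at a point
of $\supp(\mu|_F)$, let $V$ be the linear span of $\supp(\mu|_F)$, and let
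$\pi:\R^d\to\R^d/V$ be the quotient map.  Image measures are written
$\pi_\#\mu$, and $\Nzero=\{0,1,2,\dots\}$.

\begin{theorem}[Boundary Structure]\label{thm:boundary}
A non-Gaussian solution, that is, a solution with $b\ne0$, has unbounded
support and the following properties.
\begin{enumerate}
\item[\textup{(a)}] There is a charged face $F$ such that $\supp(\mu|_F)$
affinely spans a hyperplane.  If $h=\langle a,\cdot\rangle-c$ defines $F$,
then $g=\langle a,b\rangle$ is positive, and $h_\#\mu$ lives on $g\Nzero$ with
atoms at $0$ and $g$.
\item[\textup{(b)}] For any charged face, $\R^d/V$ has a basis
$g_1,\dots,g_k$ of atoms of $\pi_\#\mu$ whose sum is $\pi(b)$, and
$\pi_\#\mu$ lives on $\Nzero g_1+\dots+\Nzero g_k$.
\item[\textup{(c)}] If a charged face is a point $v$, then $\R^d$ has a basis
$g_1,\dots,g_d$ with sum $b$ such that every $v+g_i$ is an atom of $\mu$ and
$\mu$ lives on $v+\Nzero g_1+\dots+\Nzero g_d$.
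\end{enumerate}
In particular, such a solution is not absolutely continuous, and $Q\ne\R^d$.
\end{theorem}

\medskip\noindent\textbf{\textit{Scope and Organization.}}
Sections~\ref{sec:reg} and~\ref{sec:const} contain the whole proof of
Theorems~\ref{thm:reg} and~\ref{thm:const} and of
Corollary~\ref{cor:regression}.  Section~\ref{sec:boundary}, which they do not
use, proves Theorem~\ref{thm:boundary}.  Section~\ref{sec:remarks} records
where the ingredients come from.  No result of \cite{CH26} is assumed.  From
the theory of exponential families we take the uniqueness theorem for Laplace
transforms that are finite on an open set, and the textbook fact that a steep
family has $M=\inter Q$ \cite[Theorem~9.2]{BN78}.  The latter plays no part in
Theorem~\ref{thm:const}.  We do not revisit the other results of \cite{CH26},
and we do not classify the solutions with $b\ne0$.

\section{The Determinant Identity and Regularity}
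\label{sec:reg}

For $x\in\R^d$ let $\widetilde x=(1,x)\in\R^{d+1}$.  Given independent random
vectors $X_1,\dots,X_n$ with a common law, where $n\ge d+1$, we write
\[
 S=X_1+\dots+X_n,\qquad
 \Delta=\det(\widetilde X_1,\dots,\widetilde X_{d+1}).
\]
The symbol $\E_\theta$ indicates that the common law is $P_\theta$.  We start
from the identity of \cite[Theorem~2.2]{KS96}.  As in \cite{CH26}, what
matters is that its second form holds on all of $D$.

\begin{lemma}[Kokonendji--Seshadri]\label{lem:KS}
For every $\theta\in\Theta$,
\begin{equation}\label{eq:gram}
 \E_\theta\Delta^2=(d+1)!\,\det H(\theta).
\end{equation}
If $\mu$ is a solution and $n=d+1$, then for every $\theta\in D$ and every
Borel function $f\ge0$,
\begin{equation}\label{eq:KS}
 \E_\theta[\Delta^2f(S)]
 =(d+1)!\,C\ee^{\langle b,\theta\rangle}\,\E_\theta f(S+b).
\end{equation}
\end{lemma}

\begin{proof}
Expanding both factors of $\Delta^2$ over permutations and using independence
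gives
$\E_\theta\Delta^2=(d+1)!\det\E_\theta[\widetilde X_1\widetilde X_1\tp]$.  The
Schur complement of the top left entry $1$ of this matrix is $H(\theta)$,
which proves \eqref{eq:gram}.

Let $s=x_1+\dots+x_{d+1}$.  Consider the image of
$\det(\widetilde x_1,\dots,\widetilde x_{d+1})^2\mu^{\otimes(d+1)}$ under $s$
and the image of $(d+1)!\,C\mu^{\otimes(d+1)}$ under $s+b$.  By
\eqref{eq:gram} and \eqref{eq:E}, both have Laplace transform
$(d+1)!\,C\ee^{\langle b,\theta\rangle}Z(\theta)^{d+1}$ on $\Theta$, so they
are the same measure.  For $\theta\in D$, integrating
$Z(\theta)^{-d-1}\ee^{\langle\theta,\cdot\rangle}f$ against it gives
\eqref{eq:KS}.
\end{proof}

The weight $\Delta^2$ is quadratic in $X_1$.  Hence the left side of
\eqref{eq:KS} controls the second derivative of an exponential moment, while
the right side is controlled by a power of that moment.

\begin{proposition}[Exponential Moments]\label{prop:exp}
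Let $n\ge d+1$, and let the common law of the $X_j$ have full affine support.
Suppose that, for some $C_0>0$ and $b\in\R^d$,
\begin{equation}\label{eq:hyp}
 \E[\Delta^2f(S)]=C_0\,\E f(S+b)\qquad\text{for all Borel }f\ge0.
\end{equation}
Then $\E\,\ee^{\varepsilon|X_1|}\le2$ for some $\varepsilon>0$.
\end{proposition}

\begin{proof}
The formula
\[
 q(\xi)=\E\bigl[\det(\xi,\widetilde X_2,\dots,\widetilde X_{d+1})^2\,
 \ee^{-|X_2|-\dots-|X_n|}\bigr]
\]
defines a finite quadratic form on $\R^{d+1}$.  It is positive definite.
Indeed, the vectors $\widetilde x$ with $x$ in the support span $\R^{d+1}$, so
$d$ of them complete any $\xi\ne0$ to a basis, and the determinant is then
nonzero with positive probability.  Thus $q(\widetilde x)\ge c|x|^2$ for some
$c>0$.

For $N>0$ put $\rho(x)=\min(|x|,N)$ and $\varphi(t)=\E\,\ee^{t\rho(X_1)}$.
Since $\rho$ is even and subadditive,
\[
 \rho(S)\ge\rho(X_1)-\sum_{j\ge2}|X_j|,\qquad
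 \rho(S+b)\le|b|+\sum_{j\ge1}\rho(X_j).
\]
For $0\le t\le1$, independence and \eqref{eq:hyp} therefore give
\[
 c\,\varphi''(t)\le\E\bigl[q(\widetilde X_1)\ee^{t\rho(X_1)}\bigr]
 \le\E\bigl[\Delta^2\ee^{t\rho(S)}\bigr]
 =C_0\,\E\,\ee^{t\rho(S+b)}\le C_0\ee^{|b|}\varphi(t)^n.
\]
So $\varphi''\le a\varphi^n$ on $[0,1]$, where $a=C_0\ee^{|b|}/c$ does not
depend on $N$.  Also $\varphi(0)=1$ and $\varphi'(0)^2\le\varphi''(0)\le a$.
Choose $\varepsilon\in(0,1]$ with
$\sqrt a\,\varepsilon+2^{n-1}a\varepsilon^2<1$.  If $\varphi$ first reached
$2$ at some $t\le\varepsilon$, Taylor's formula would give
$\varphi(t)\le1+\sqrt a\,t+2^{n-1}at^2<2$, which is absurd.  Hence
$\varphi(\varepsilon)<2$ for every $N$.  Now let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Let $\theta\in D$.  By \eqref{eq:KS} and Proposition~\ref{prop:exp},
$P_\theta$ has an exponential moment, so $D$ contains a ball centred at
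$\theta$.  Thus $D=\Theta$, and $Z=\infty$ on $\partial\Theta$.  Fatou's lemma
shows that $K(\theta)\to\infty$ as $\theta$ approaches a point of
$\partial\Theta$.  The convexity inequality
$K(\theta)-K(\theta_0)\le\langle\nabla K(\theta),\theta-\theta_0\rangle$, with
$\theta_0\in\Theta$ fixed, then gives $|\nabla K(\theta)|\to\infty$.  The
family is therefore steep, and $M=\inter Q$.
\end{proof}

\section{Skewness and Constant Generalized Variance}
\label{sec:const}

In this section $\mu$ is a solution.  Subscripts on $K$ are partial
derivatives, repeated indices are summed, $(H^{ij})=H^{-1}$, and $|\cdot|$ is
the Euclidean norm, also for matrices and tensors.  Define
\[
 \LL=H^{ij}\partial_i\partial_j,\qquad
 \sigma=H^{ip}H^{jq}H^{kr}K_{ijk}K_{pqr},\qquad
 w=b\tp H^{-1}b.
\]
The number $\sigma(\theta)\ge0$ is Mardia's skewness \cite{Mar70} of
$P_\theta$.  We bound it and then show that, being bounded, it vanishes.

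\subsection{Two Pointwise Inequalities}

To compute at $\theta_0\in\Theta$, replace $\mu$ by the law of
$Y=H(\theta_0)^{-1/2}(X-\nabla K(\theta_0))$, where $X\sim P_{\theta_0}$.  This
substitutes $\theta_0+H(\theta_0)^{-1/2}\theta$ for $\theta$ in $K$ and
subtracts an affine function.  The new measure is a solution, with
$H(\theta_0)^{-1/2}b$ in place of $b$, and $\LL$, $\sigma$ and $w$ are
unchanged at corresponding points.  We may thus work at the origin with
$\E Y=0$ and $H(0)=I$, and we call this \emph{standardizing}.

At the origin, introduce the symmetric matrices
\[
 T_k=\partial_kH=(K_{ijk})_{i,j},\qquad B=T_kT_k,
\]
so that $B_{kl}=\tr(T_kT_l)$, $\tr B=\sigma$ and $w=|b|^2$.  Equation
\eqref{eq:E} gives $\tr(H^{-1}\partial_kH)=b_k$ on $\Theta$.  Differentiating
this twice, with $\partial_lH^{-1}=-H^{-1}(\partial_lH)H^{-1}$, we obtain at
the origin
\begin{gather}
 K_{iik}=b_k,\qquad K_{iikl}=B_{kl},\label{eq:d12}\\
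 K_{iiklp}=K_{ijk}K_{ijlp}+K_{ijl}K_{ijkp}+K_{ijp}K_{ijkl}
 -2\tr(T_kT_lT_p).\label{eq:d3}
\end{gather}

The first inequality holds because the derivatives of $K$ are the cumulants of
a random vector.

\begin{lemma}[Skewness Bound]\label{lem:skew}
On $\Theta$ we have $\sigma\le w+d(d-1)(d+2)$.
\end{lemma}

\begin{proof}
Standardize, and let $R=YY\tp-I-Y_pT_p$.  The $Y_p$ are orthonormal in $L^2$
and $\E[Y_iY_jY_p]=K_{ijp}$, so $R_{ij}$ is the residual of $Y_iY_j$ after
orthogonal projection on $1,Y_1,\dots,Y_d$.  Since
$\E[Y_iY_jY_kY_l]=K_{ijkl}+\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}
+\delta_{il}\delta_{jk}$, we get
\[
 \E[R_{ij}R_{kl}]=K_{ijkl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}
 -K_{ijp}K_{klp}.
\]
Contract this first with $\delta_{ik}\delta_{jl}$ and then, separately, with
$\delta_{ij}$.  By \eqref{eq:d12}, the results are
\begin{equation}\label{eq:R}
 \E|R|^2=d(d+1),\qquad \E[(\tr R)R]=B+2I-b_pT_p.
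\end{equation}
Taking the trace of the second identity gives
\[
 \sigma+2d-w=\E(\tr R)^2\le d\,\E|R|^2=d^2(d+1).\qedhere
\]
\end{proof}

The second inequality uses only the equation.  For $b=0$ it is due, with a
better constant, to Calabi \cite{Cal58}; see also \cite[Section~4.2]{Moo18}.

\begin{lemma}[Calabi's Inequality]\label{lem:calabi}
On $\Theta$ we have $\LL\sigma\ge\sigma^2/(2d)$.
\end{lemma}

\begin{proof}
Standardize, so that $\LL=\partial_l\partial_l$ at the origin.  Near the
origin put $A=H^{-1/2}$ and $\tau_{ijk}=A_{ip}A_{jq}A_{kr}K_{pqr}$.  Then
$\sigma=|\tau|^2$, and at the origin
\[
 \LL\sigma=2\langle\tau,\LL\tau\rangle+2|\nabla\tau|^2
 \ge2\langle\tau,\LL\tau\rangle.
\]
By \eqref{eq:d12}, $\LL H=B$ there.  The expansion
$A=I-\frac12(H-I)+\frac38(H-I)^2+\cdots$ thus gives
\[
 \partial_lA=-\tfrac12T_l,\qquad \LL A=-\tfrac12B+\tfrac34B=\tfrac14B.
\]
Introduce the three scalars
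\begin{gather*}
 \alpha=K_{ijk}K_{ipq}K_{jkpq},\qquad
 \beta=K_{ijk}K_{ipq}K_{jqr}K_{krp}=\tr(T_iT_rT_iT_r),\\
 \gamma=\tr B^2=\sum_{i,r}|T_iT_r|^2.
\end{gather*}
By the Leibniz rule, $\langle\tau,\LL\tau\rangle$ is the sum of four terms,
according to the factors of $\tau$ on which the two derivatives fall:
\begin{align*}
 &\text{both on $K_{pqr}$, using \eqref{eq:d3}:}
 &K_{ijk}K_{llijk}&=3\alpha-2\beta,\\
 &\text{one on $K_{pqr}$ and one on an $A$:}
 &-\tfrac62K_{ijk}K_{lip}K_{lpjk}&=-3\alpha,\\
 &\text{both on the same $A$:}
 &\tfrac34K_{ijk}B_{ip}K_{pjk}&=\tfrac34\gamma,\\
 &\text{one on each of two $A$'s:}
 &\tfrac64K_{ijk}K_{lip}K_{ljq}K_{pqk}&=\tfrac32\beta.
\end{align*}
Their sum is $(3\gamma-2\beta)/4$.  The Cauchy--Schwarz inequality gives
$\beta=\sum_{i,r}\langle T_iT_r,T_rT_i\rangle\le\gamma$ and
$\gamma\ge(\tr B)^2/d$.  Hence $\LL\sigma\ge\gamma/2\ge\sigma^2/(2d)$.
\end{proof}

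\subsection{The Constant Case}

Regularity allows $K$ itself to serve as a barrier in the maximum principle.

\begin{proposition}[Bounded Skewness]\label{prop:bounded}
A solution for which $\sigma$ is bounded on $\Theta$ is Gaussian.
\end{proposition}

\begin{proof}
Fix $\theta_0\in\Theta$ and put
$u(\theta)=K(\theta)-K(\theta_0)-\langle\nabla K(\theta_0),
\theta-\theta_0\rangle$.  Then $u\ge0$ and $\LL u=d$.  The sublevel sets of
$u$ are bounded, because $u$ is convex with a strict minimum at $\theta_0$.  By
Theorem~\ref{thm:reg} they are compact subsets of $\Theta$.

For $\varepsilon>0$, the function $\sigma-\varepsilon u$ therefore attains its
maximum at some $\theta_\varepsilon\in\Theta$.  At that point
$\LL\sigma\le\varepsilon\LL u=\varepsilon d$.  Moreover
$\sigma(\theta_\varepsilon)\ge\sigma(\theta_0)$, since $u\ge0=u(\theta_0)$.
Lemma~\ref{lem:calabi} now gives
\[
 \sigma(\theta_0)^2\le\sigma(\theta_\varepsilon)^2
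 \le2d\,\LL\sigma(\theta_\varepsilon)\le2d^2\varepsilon.
\]
As $\varepsilon$ and $\theta_0$ are arbitrary, all third derivatives of $K$
vanish.  So $K$ is a quadratic polynomial on $\Theta$ with positive definite
Hessian, and $\mu$ is Gaussian by uniqueness of Laplace transforms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
If $b=0$, then $w=0$, so $\sigma\le d(d-1)(d+2)$ by Lemma~\ref{lem:skew}.
Apply Proposition~\ref{prop:bounded}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regression}]
A Schur complement gives $n\det W=\det\sum_j\widetilde X_j\widetilde X_j\tp$.
By the Cauchy--Binet formula, this is the sum of the $\binom n{d+1}$ copies of
$\Delta^2$ formed from subsamples of size $d+1$.  By symmetry, the regression
condition is thus \eqref{eq:hyp} with $b=0$.  If it holds, then $\Delta$ is
not almost surely zero, so $P$ has full affine support.  By
Proposition~\ref{prop:exp}, the measure $\mu=P$ has $0\in\Theta$.  For
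$\theta\in\Theta$, the choice $f=\ee^{\langle\theta,\cdot\rangle}$ in
\eqref{eq:hyp} gives $\E_\theta\Delta^2=C_0$.  So $\det H$ is constant by
\eqref{eq:gram}, and Theorem~\ref{thm:const} applies.  Conversely, in a
nondegenerate normal sample $W$ is independent of $\bar X$, and
$0<\E\det W<\infty$ by \eqref{eq:gram}.
\end{proof}

\section{Boundary Structure}
\label{sec:boundary}

We now take $b\ne0$ and prove Theorem~\ref{thm:boundary}.  The analytic part is
the existence of a charged face.  We reach one by moving the mean along a
straight line in the direction $-b$.

\begin{proposition}[Existence of a Charged Face]\label{prop:face}
A solution with $b\ne0$ has a charged face.
\end{proposition}

\begin{proof}
Such a solution is not Gaussian, so $w$ is unbounded by Lemma~\ref{lem:skew}
and Proposition~\ref{prop:bounded}.  Choose $\theta_0$ with
$w(\theta_0)>2d^3(d+1)$, and let $m(t)=\nabla K(\theta_0)-tb$.  Let $[0,t_*)$
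be the largest interval on which $m(t)$ stays in the open set $M$, and define
$\theta(t)$ there by $\nabla K(\theta(t))=m(t)$.  Then $\theta'=-H^{-1}b$.

Write $w(t)$ for $w(\theta(t))$.  Standardize at $\theta(t)$ and put
$T=b_pT_p$.  Then $w'=b\tp Tb$, $\tr T=w$ and $b\tp Bb=|T|^2\ge w^2/d$.  Since
$|\tr R|\le d|R|$ and $|b\tp Rb|\le w|R|$, \eqref{eq:R} gives
\[
 w'=b\tp Bb+2w-\E[(\tr R)\,b\tp Rb]\ge\frac{w^2}d-d^2(d+1)\,w.
\]
By the choice of $\theta_0$, it follows that $w$ increases and that
$(1/w)'\le-1/(2d)$.  As $1/w$ is positive on $[0,t_*)$, we conclude that
$t_*<\infty$ and $w(t)\le2d/(t_*-t)$.

The relative entropy of $P_{\theta(t)}$ with respect to $P_{\theta_0}$ is
\[
 \eta(t)=\langle\theta(t)-\theta_0,m(t)\rangle-K(\theta(t))+K(\theta_0).
\]
It satisfies $\eta(0)=\eta'(0)=0$ and $\eta''=w$, so
$\eta(t)=\int_0^t(t-s)w(s)\,\dd s\le2dt_*$.  The point $m(t_*)$ lies on the
boundary of $M=\inter Q$.  Hence some nonconstant affine function $h$ is
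nonnegative on $Q$ and vanishes at $m(t_*)$.  For $\lambda>0$, Jensen's
inequality under $P_{\theta(t)}$ gives
\[
 \log\int\ee^{-\lambda h}\,\dd P_{\theta_0}\ge-\lambda h(m(t))-\eta(t).
\]
Letting $t\uparrow t_*$ and then $\lambda\to\infty$, we find
$P_{\theta_0}\{h=0\}\ge\ee^{-2dt_*}>0$.
\end{proof}

The passage from a charged face to the lattice is the exchange argument of
\cite[Sections~4.2 and~4.3]{CH26}.  We include it in condensed form to keep
the proof complete.

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
We use \eqref{eq:KS} for one $\theta\in\Theta$; note that $P_\theta$ and $\mu$
have the same null sets.  It shows that the support of the law of $S$ is
mapped into itself by the translation by $b$, so $\supp\mu$ is unbounded.

Let $F=Q\cap\{h=0\}$ be a charged face, with the origin placed as in the
introduction.  Then $h$ is linear and vanishes on $V$, so it also acts on
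$\R^d/V$; we call it the height.  Put $\Lambda=\supp\pi_\#\mu$, and let
$\Sigma$ be the closure of the set of sums of $d+1$ points of $\Lambda$.  A
\emph{simplex} will mean an affinely independent tuple $(x_1,\dots,x_{d+1})$
in $\supp\mu$.  By \eqref{eq:KS}, $\Delta=0$ almost surely on the event
$\{\pi(S-b)\notin\Sigma\}$, which is defined by an open condition.  Hence
\begin{equation}\label{eq:simplex}
 \pi(x_1+\dots+x_{d+1}-b)\in\Sigma\qquad\text{for every simplex}.
\end{equation}
Since $h\ge0$ on $\Sigma$, every simplex has total height
$\sum_jh(x_j)\ge h(b)$.

\emph{Step 1: A Basis of Atoms.}  Take $f$ in \eqref{eq:KS} to be the
indicator of $b+V$.  The right side is positive because $\mu(V)>0$.  By
independence, almost surely on $\{\pi S=\pi b\}$ each $\pi X_j$ is an atom of
$\pi_\#\mu$.  So there is a simplex whose vertices project to atoms with sum
$\pi b$.  Its total height is $h(b)$, the least possible.

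The only atom of $\pi_\#\mu$ of height zero is $0$, because $\mu|_F$ lives on
$V$.  Thus the vertices of height zero lie in $V$.  They span $V$ affinely.
Otherwise some point of $\supp(\mu|_F)$ would have a nonzero barycentric
coordinate at a vertex of positive height, and exchanging the two would give a
simplex of smaller total height.  The remaining vertices therefore project to
a basis $g_1,\dots,g_k$ of $\R^d/V$, consisting of atoms of positive height
with sum $\pi b$.

\emph{Step 2: Descent.}  Let $\Gamma=\sum_i\Nzero g_i$ and
$\delta=\min_ih(g_i)>0$.  Suppose that $y\in\Lambda$ has nonzero $i$th
coordinate in this basis.  Replace the vertex over $g_i$ by points
$x\in\supp\mu$ with $\pi x\to y$.  The resulting tuples are eventually
simplices, so $y-g_i\in\Sigma$ by \eqref{eq:simplex}.

We show by induction on $j$ that the points of $\Lambda$ of height less than
$j\delta$ lie in $\Gamma$.  For $j=0$ there are none.  If $0\ne y\in\Lambda$
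and $h(y)<(j+1)\delta$, choose $i$ as above.  Then $y-g_i$ is a limit of sums
of points of $\Lambda$ of height less than $j\delta$.  Since $\Gamma$ is
closed and stable under addition, it contains $y-g_i$, and hence $y$.  This
proves (b), and (c) is the case $V=\{0\}$.

\emph{Step 3: A Facet.}  Apply the above to the face from
Proposition~\ref{prop:face}, and let $\ell(x)$ be the $k$th coordinate of
$\pi x$.  Then $\ell(b)=1$, $\ell(\supp\mu)\subset\Nzero$, and $\ell_\#\mu$
has atoms at $0$ and $1$.  The charged face $F'=Q\cap\{\ell=0\}$ contains $d$
vertices of the simplex from Step~1.  They belong to $\supp(\mu|_{F'})$,
because $\ell$ is integer-valued on $\supp\mu$.  So $\supp(\mu|_{F'})$ spans
the hyperplane $\{\ell=0\}$, and every affine function defining $F'$ is a
positive multiple of $\ell$.  This proves (a), which implies the last
assertion of the theorem.
\end{proof}

\section{Further Remarks}
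\label{sec:remarks}

The two remarks below separate what is borrowed from what is added.

\begin{remark}[Regularity]
The reduction of Theorem~\ref{thm:reg} and Corollary~\ref{cor:regression} to a
statement about exponential moments is that of Cao and Huang, and
Proposition~\ref{prop:exp} is their Proposition~3.2.  They also exploit the
quadratic growth of $\Delta^2$ in one vertex.  Deducing integrability from
independence or regression properties of polynomial statistics is a classical
theme; see \cite{Zin58,KLR73}.  What is added here is the proof by the
inequality $\varphi''\le a\varphi^n$.  It takes the place of their tail
recursion, of the Fourier transform and of Morrey's theorem.
\end{remark}

\begin{remark}[Rigidity]
The residual $R$ underlies Pearson's inequality between skewness and kurtosis;
for multivariate versions see \cite{MRS93}.  Its covariance is computed in
\cite[Appendix~A.1]{CH26}, where it serves to treat infinitely divisible
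families.  Penalizing by a proper function with bounded Laplacian is a
standard form of the maximum principle at infinity \cite{Yau75}; it occurs,
for a different function and following Wang, in \cite[Proposition~4.2]{CH26}.
The step we add is the comparison of the two contractions in \eqref{eq:R}.
For $b=0$ it bounds $\sigma$, which makes the theorems of Pogorelov and of
Cheng and Yau unnecessary.  For $b\ne0$ the same contractions give the
differential inequality for $w$ in Proposition~\ref{prop:face}, which replaces
the nonexistence theorem \cite[Proposition~4.2]{CH26}.  The final passage from
bounded entropy to a charged face corresponds to \cite[Theorem~4.4]{CH26}.
\end{remark}

\section*{Acknowledgments and Tool Disclosure}

The theorems reproved here are due to Cao and Huang, who had no part in this
paper.  It was written by Claude, an AI system.  No step depends on machine
computation.

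\end{document}
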